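\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\sgn}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Prescribing the layers of invariant solutions]{Prescribing the layers of $O(m)\times O(n)$ invariant solutions to the Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $O(m)\times O(n)$-invariant solutions of $\Delta u+u-u^3=0$ in $\R^m\times\R^n$ with prescribed zeros. For all $m,n\ge2$ and $k\ge 2$, any two centred spheres in the coordinate subspaces lie in the nodal set of a solution that blows down to the Lawson cone with multiplicity exactly $k$. No parameter has to be small. When the cone is area-minimising, we obtain solutions with exactly one nodal component along each member of a given family of Hardt-Simon leaves. The family only has to be sparse and separated. It may be infinite, and it may lie on both sides of the cone.
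\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns entire solutions $u:\R^{N+1}\to[-1,1]$ of the Allen-Cahn equation
\begin{equation}\label{AC}
\Delta u+u-u^3=0
\end{equation}
whose nodal sets consist of several layers. We write
$$
W(u)=\tfrac14(1-u^2)^2,\qquad e=\tfrac12|\nabla u|^2+W(u).
$$
The model for one layer is the function $v_\star(t)=\tanh(t/\sqrt2)$, whose energy is $\sigma=\int_\R (v_\star')^2$.

At large scales, the energy of a solution concentrates on a minimal hypersurface counted with an integer multiplicity \cite{HT}. Conversely, solutions with one layer have been built around the Bombieri-De Giorgi-Giusti graph \cite{DKW}, the Simons cone \cite{CT}, and hypersurfaces asymptotic to minimising cones \cite{PW,LWW}. A recent uniqueness theorem for the Simons cone is proved in \cite{LS}. Solutions with several layers are usually obtained by solving a Toda system and perturbing, see \cite{DKPW,DKWY,ADW,GJ}.

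Let $m,n\ge2$ and $N+1=m+n$. We write $X=(x,y)\in\R^m\times\R^n$, and \emph{invariant} always means $O(m)\times O(n)$-invariant. The Lawson cone is
$$
C_{m,n}=\{(n-1)|x|^2=(m-1)|y|^2\}.
$$
Its complement has two components. We denote by $E^-$ the one that meets $\R^m\times\{0\}$ and by $E^+$ the other. The cone is area-minimising exactly when
\begin{equation}\label{min}
m+n\ge9,\qquad\text{or}\qquad m+n=8\ \text{ and }\ m,n\ge3,
\end{equation}
see \cite{BDG,La,Sim,D}. In this range the following holds.

\begin{theorem}[\cite{HS}]\label{thHS}
Assume \eqref{min}. Then $E^\pm$ contains a smooth, connected, invariant minimal hypersurface $\Sigma^\pm$ which meets every ray of $E^\pm$ exactly once and transversally. Outside a ball, $\Sigma^\pm$ is the normal graph over $C_{m,n}$ of a function of size $o(|X|)$ with gradient $o(1)$.
\end{theorem}

We label the invariant spheres in the two coordinate subspaces by one real parameter:
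$$
O_\lambda=\{(x,0):|x|=\lambda\}\quad\text{for }\lambda\ge0,\qquad O_\lambda=\{(0,y):|y|=-\lambda\}\quad\text{for }\lambda\le0.
$$
Under \eqref{min} and for $\lambda\neq0$, we let $\Sigma_\lambda$ be the dilation of $\Sigma^-$ or $\Sigma^+$ that contains $O_\lambda$.

Agudelo, Kowalczyk and Rizzi \cite{AKR} proved the following for $m,n\ge3$ and $m+n\ge8$. For each small $\eps$ there is an invariant solution with energy $O(R^N)$ in $B_R$, whose nodal set consists of two normal graphs over $\Sigma_{\pm1/\eps}$. Agudelo and Rizzi \cite{AR} extended this to $m,n\ge2$, $m+n\ge 8$ and to any fixed number $k$ of layers, with $\eps$ small depending on $k$. Both papers give one-parameter families. All the layers cluster on one very large leaf, at distances dictated by a Jacobi-Toda system.

In this work we remove the small parameter, and we prescribe the position of each layer separately. For a solution $u$, the ratio
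$$
\Theta(u,R)=\frac{\int_{B_R}e}{\sigma\,\cH^N(C_{m,n}\cap B_R)}
$$
is nondecreasing in $R$. We call its limit the \emph{multiplicity} of $u$. Let $\cS_k$ be the set of invariant solutions of multiplicity $k$, with the topology of locally uniform convergence. By Proposition \ref{propends}, a finite multiplicity is an integer. Moreover, the nodal set of $u\in\cS_k$ consists, outside a ball, of exactly $k$ graphs over $C_{m,n}$.

The first step is the following existence theorem.

\begin{theorem}\label{thgap}
Let $m,n\ge2$.
\begin{enumerate}
\item[(i)] For every integer $k\ge0$, the set $\cS_k$ is nonempty and has topological dimension at least $k$.
\item[(ii)] Let $j$ points of $\R^{N+1}$ be given. For all but at most $j$ integers $k\ge0$, some $u\in\cS_k$ vanishes at these points.
\end{enumerate}
\end{theorem}

Our first main result says that the doubling exists at every scale and in every dimension $N+1\ge4$.

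\begin{theorem}\label{thdouble}
Let $m,n\ge2$ and let $\lambda\ne\lambda'$ be any real numbers. For every integer $k\ge2$ there is a solution $u\in\cS_k$ which vanishes on $O_\lambda\cup O_{\lambda'}$. There is no such solution for $k\le1$.
\end{theorem}

Our second main result describes the whole nodal set, for any number of layers.

\begin{theorem}\label{thmain}
Assume \eqref{min} and let $\eta>0$. There is $A=A(m,n,\eta)\ge2$ with the following property. Let $\Lambda\subset\R$ be a nonempty set with $k\le\infty$ elements, put $k(R)=\#\{\lambda\in\Lambda:|\lambda|\le R\}$, and suppose that
\begin{gather}
|\lambda|\ge A\ \text{ for all }\lambda\in\Lambda,\qquad k(R)\le R^{1/A}\ \text{ for all }R>0,\label{H1}\\
|\lambda-\lambda'|\ge A\log\min\{k+1,|\lambda|\}\quad\text{for all distinct }\lambda,\lambda'\in\Lambda.\label{H2}
\end{gather}
Then \eqref{AC} has a solution $u$ such that
\begin{enumerate}
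\item[(i)] $u$ is smooth and invariant, and $\nabla u\ne0$ on $\{u=0\}$;
\item[(ii)] $\{u=0\}$ has exactly one component $\Gamma_\lambda\supset O_\lambda$ for each $\lambda\in\Lambda$, and no other component. Whenever $|\lambda'-\lambda|\le|\lambda|/A$, the component $\Gamma_\lambda$ is the normal graph over $\Sigma_{\lambda'}$ of an invariant function ${\tt h}$ with $|{\tt h}|\le\eta|X|$ and $|\nabla {\tt h}|\le\eta$;
\item[(iii)] there are $c,C>0$, depending only on $m,n$, such that for all $R>0$
$$
c\,k(cR)R^N\le\int_{B_R}e\le C\,(1+k(R))R^N.
$$
If $k$ is finite, then $u\in\cS_k$.
\end{enumerate}
\end{theorem}

Let us compare these statements with the earlier ones. The choice $\Lambda=\pm\{\eps^{-1},\eps^{-1}+A\log3\}$ gives the main theorem of \cite{AKR}. For finite $k$, Theorem \ref{thmain} gives a $k$-parameter family. The layers may follow leaves of unrelated sizes, on either side of the cone. Two layers may also start at a distance that stays bounded as $\eps\to0$, whereas in \cite{AKR,AR} this distance is of order $|\log\eps|$.

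The number of layers may be infinite. For $0<\mathfrak a\le1/A$, the set $\Lambda=\{(Aj)^{1/\mathfrak a}:j\ge1\}$ satisfies \eqref{H1} and \eqref{H2}. The energy of the corresponding solution in $B_R$ is comparable to $R^{N+\mathfrak a}$ for large $R$.

Some questions remain open. One would like to have the nodal structure of Theorem \ref{thmain} for every finite set $\Lambda$, and we do not know whether this is true. In particular, Theorem \ref{thdouble} determines the nodal set only outside a ball. The exponent $1/A$ is not claimed to be optimal. We also do not address uniqueness, or the fine logarithmic asymptotics obtained in \cite{AKR,AR}.

The proofs use neither a Lyapunov-Schmidt reduction nor the Jacobi-Toda system. We solve \eqref{AC} in large balls by Borsuk's theorem. The boundary data are built from polynomials, as are the sweepouts of Guth \cite{Gu} and Gaspar and Guaraco \cite{GG}. To locate the layers, we test the stress-energy tensor with the tangent field of the foliation $\{\Sigma_\lambda\}$. This gives a curved version of the Hamiltonian identities of Gui \cite{Gui}, and its error term is controlled by an inequality of Serre \cite{Se}. Global families of solutions were previously studied by continuation, for four ends in $\R^2$ \cite{KLP} and for two ends in $\R^3$ \cite{GLW}.

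Section \ref{secgeom} collects the geometry of the foliation. Section \ref{secfinite} describes solutions of finite multiplicity at infinity. Theorems \ref{thgap} and \ref{thdouble} are proved in Section \ref{sectop}. Section \ref{secflux} contains the main estimates, and in Section \ref{secnodal} we deduce Theorem \ref{thmain}.

\section{Invariant minimal hypersurfaces}\label{secgeom}

Throughout, $c,C>0$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $m$ and $n$.

\subsection{Reduction to a quadrant}
We regard invariant functions as functions of $z=(a,b)=(|x|,|y|)$ in the closure of $Q=(0,\infty)^2$. Let $(r,\theta)$ be polar coordinates, with unit vectors $e_r,e_\theta$, and set
$$
d=\min\{a,b\},\qquad w=a^{m-1}b^{n-1},\qquad\psi=\log w.
$$
Up to a constant, the volume element is $w\,da\,db$. The symbol $\iint$ denotes integration in $Q$ against $da\,db$, \emph{without} this weight. Equation \eqref{AC} becomes
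\begin{equation}\label{AC2}
u_{aa}+u_{bb}+\nabla\psi\cdot\nabla u=W'(u).
\end{equation}
The cone is the ray $\theta=\theta_0$, where $\theta_0$ is the only critical point, and the maximum point, of $w$ on the unit arc. The sphere $O_\lambda$ is a point $z_\lambda\in\partial Q$.

Given an angle function $\alpha$, we put
$$
\tau=(\cos\alpha,\sin\alpha),\qquad\nu=(-\sin\alpha,\cos\alpha),\qquad\kappa=\alpha_\nu+\psi_\tau,
$$
where $f_\tau=\tau\cdot\nabla f$ and $f_\nu=\nu\cdot\nabla f$. An integral curve of $\tau$ generates a minimal hypersurface exactly when it is a geodesic of the metric $w^2|dz|^2$, that is, when
\begin{equation}\label{geod}
\alpha_\tau=\psi_\nu=-(m-1)\frac{\sin\alpha}{a}+(n-1)\frac{\cos\alpha}{b}.
\end{equation}

\subsection{The foliation}
Assume \eqref{min}. We call \emph{leaves} the profile curves of the $\Sigma_\lambda$, together with the ray $\theta=\theta_0$. They foliate $\overline Q\setminus\{0\}$. Let $\tau$ be their unit tangent, oriented towards infinity. It satisfies \eqref{geod}, and it is the inner normal on $\partial Q\setminus\{0\}$. By Theorem \ref{thHS}, $\tau\cdot e_\theta$ has the sign of $\theta_0-\theta$.

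\begin{proposition}\label{propgeom}
The angle $\alpha$ is a Lipschitz function of $\theta$ with values in $[0,\pi/2]$, and
\begin{equation}\label{geo1}
\frac dr\le\tau\cdot e_r\lesssim\frac dr,\qquad|\nabla\alpha|\lesssim\frac1r,\qquad|\alpha_\nu|\lesssim\frac d{r^2},\qquad\kappa\approx\frac1d.
\end{equation}
The function $\rho=w\,(z\cdot\tau)/N$ satisfies
\begin{equation}\label{geo2}
\nabla\rho=w\tau,\qquad\rho\approx wd,\qquad rd^{N-1}\lesssim\rho\lesssim d^2r^{N-2}.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{thHS}, $\alpha(\theta)$ is continuous on $[0,\pi/2]$ and smooth except possibly at $\theta_0$. At the point $(1,0)$ we have $\alpha=\pi/2$, and \eqref{geod} gives $\alpha_\tau=-(m-1)/n<0$. In $Q$, \eqref{geod} gives $\alpha_\tau<0$ where $\alpha=\pi/2$, and $\alpha_\tau>0$ where $\alpha=0$. Hence $\alpha\in[0,\pi/2]$ for $\theta<\theta_0$, and the other side is symmetric. It follows that $z\cdot\tau\ge d$. The upper bound for $\tau\cdot e_r$ holds because this function is smooth near $\theta=0$ and $\theta=\pi/2$ and vanishes there.

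By homogeneity, $(z\cdot\tau)\alpha_\tau+(z\cdot\nu)\alpha_\nu=0$ and $z\cdot\nabla\psi=N-1$. Together with \eqref{geod}, these identities give
$$
\rho_\tau=w,\qquad\rho_\nu=0,\qquad\partial_\tau(z\cdot\nu)=\alpha_\nu\,z\cdot\nu .
$$
Now \eqref{geo2} follows, since $rd^{N-2}\lesssim w\le dr^{N-2}$.

Thus $\rho\in(0,\infty)$ is the arc length of the leaves in the metric $w^2|dz|^2$. The Gauss curvature of this metric is
$$
\mathcal K=w^{-2}\Big(\frac{m-1}{a^2}+\frac{n-1}{b^2}\Big)\approx\rho^{-2}.
$$
Dilations map geodesics to geodesics. So, on a leaf other than the ray, $J=w|z\cdot\nu|>0$ solves $J_{\rho\rho}+\mathcal KJ=0$. Being positive and concave on $(0,\infty)$, it satisfies $0\le J_\rho/J\le1/\rho$. Since $(J_\rho/J)_\rho\le-\mathcal K$, we also have $J_\rho/J\ge\int_\rho^\infty\mathcal K\gtrsim1/\rho$. Therefore
$$
\kappa=\partial_\tau\log J=wJ_\rho/J\approx1/d.
$$
Finally, $\alpha'(\theta)\,\tau\cdot e_r=r\alpha_\nu=r(\kappa-\psi_\tau)$, and the right-hand side is bounded near $\theta_0$. Hence $\alpha'$ is bounded, and the remaining estimates follow.
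\end{proof}

\section{Invariant solutions of finite multiplicity}\label{secfinite}

In this section and the next, $m,n\ge2$ are arbitrary.

\subsection{Known facts}
Set $\xi=W(u)-\frac12|\nabla u|^2$. A solution in a ball satisfies the Pohozaev identity and, as a consequence, the monotonicity identity:
\begin{gather}
\int_{B_R}(Ne+\xi)=R\int_{\partial B_R}(e-u_r^2),\label{poh}\\
\frac{d}{dR}\Big(R^{-N}\int_{B_R}e\Big)=R^{-N-1}\int_{B_R}\xi+R^{-N}\int_{\partial B_R}u_r^2.\label{mon}
\end{gather}
For entire solutions we use the following facts.
\begin{enumerate}
\item[(F1)] $\xi\ge0$, see \cite{Mo}. Hence $R^{-N}\int_{B_R(X)}e$ is nondecreasing in $R$ for every $X$.
\item[(F2)] $|\nabla u|+|D^2u|\lesssim1-u^2\lesssim\exp(-c\dist(X,\{u=0\}))$. The first bound follows from the Harnack and Schauder estimates for $1\pm u$. For the second, see \cite[Section 3]{BCN}.
\item[(F3)] If $u(X)=0$, then $\int_{B_s(X)}e\gtrsim s^N$ for $s\ge1$. This follows from (F1).
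\item[(F4)] Let $u_i$ be solutions and $R_i\to\infty$. Suppose that the measures $\mu_i(U)=R_i^{-N}\int_{R_iU}e(u_i)$ are locally bounded. Then a subsequence converges to $\sigma$ times the weight of a stationary integral $N$-varifold \cite[Theorem 1]{HT}.
\end{enumerate}

\subsection{The stress-energy tensor}
For an invariant solution, consider the $2\times2$ tensor $T=eI-\nabla u\otimes\nabla u$ on $Q$. Its eigenvalues are $e$ and $\xi$, so it is nonnegative. By \eqref{AC2},
\begin{equation}\label{divT}
\diver T=(\nabla\psi\cdot\nabla u)\nabla u .
\end{equation}
In a frame $(\tau,\nu)$ its components are
$$
T_{\tau\tau}=\xi+u_\nu^2,\qquad T_{\tau\nu}=-u_\tau u_\nu,\qquad P:=T_{\nu\nu}=\xi+u_\tau^2.
$$
Since $d\tau=\nu\,d\alpha$ and $d\nu=-\tau\,d\alpha$, we obtain from \eqref{divT}
\begin{align}
\diver(T\tau)&=\kappa u_\tau^2+\alpha_\nu\xi+(\psi_\nu-\alpha_\tau)u_\tau u_\nu,\label{idtau}\\
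\diver(T\nu)&=\kappa u_\tau u_\nu-\alpha_\tau\xi+(\psi_\nu-\alpha_\tau)u_\nu^2.\label{idnu}
\end{align}
The last terms vanish when $\tau$ is the field of Proposition \ref{propgeom}.

\subsection{Behaviour at infinity}

\begin{lemma}\label{lemblow}
Let $u_i$ be invariant solutions and $R_i\to\infty$. Suppose that $\Theta(u_i,sR_i)\to k<\infty$ for every $s>0$. Then $k$ is an integer, $\mu_i\to k\sigma\cH^N|_{C_{m,n}}$, and $|u_i(R_i\,\cdot)|\to1$ locally uniformly off $C_{m,n}$.
\end{lemma}

\begin{proof}
Any limit varifold in (F4) is invariant and has constant density ratio, so it is a cone \cite[\S19]{Si}. Its support has locally finite $\cH^N$ measure. Hence it meets $Q$ in a locally finite union of rays. By the constancy theorem \cite[\S41]{Si}, each ray has constant integer multiplicity and generates a minimal hypersurface, so it is the ray $\theta=\theta_0$. The coordinate subspaces are $\cH^N$-null because $m,n\le N-1$. This identifies the limit. The last claim follows from (F3) and (F2).
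\end{proof}

\begin{proposition}\label{propends}
Let $u$ be an invariant solution of finite multiplicity $k$. Then $k$ is an integer. For large $r$, the nodal set consists of exactly $k$ disjoint curves $\theta=\theta_i(r)$, with $\theta_i\to\theta_0$ and $r\theta_i'\to0$. If $u(z_j)=0$ and $|z_j|\to\infty$, then a subsequence of $u(z_j+z)$ converges in $C^2_{loc}$ to $\pm v_\star(z\cdot e_\theta(\theta_0))$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemblow}, $k$ is an integer. By the same lemma and (F2), $e$ decays exponentially outside every sector around $\theta_0$.

Take $\tau=e_r$ and $\nu=e_\theta$. Then $\alpha_\tau=0$, $\kappa=N/r$ and $P=\xi+u_r^2$. Fix $0<\theta_-<\theta_0<\theta_+<\pi/2$. In this sector $|\psi_\nu|\lesssim|\theta-\theta_0|/r$. Let $\chi\ge0$ be a cutoff supported in $(1/2,4)$ and equal to $1$ on $[1,2]$. For $\theta'\in[\theta_-,\theta_+]$, multiply \eqref{idnu} by $\chi(r/R)$ and integrate over $\theta'<\theta<\theta_+$. This gives
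$$
\int_R^{2R}P(r,\theta')\,dr\le o(1)+\frac CR\iint_{\{R/2<r<4R,\ \theta_-<\theta<\theta_+\}}\big(|u_r||\nabla u|+|\theta-\theta_0||\nabla u|^2\big).
$$
The right-hand side tends to $0$ as $R\to\infty$, by \eqref{mon} and Lemma \ref{lemblow}. As $P$ is Lipschitz for $r\ge 1$, it tends to $0$ uniformly at infinity.

A limit of $u(z_j+\cdot)$ is therefore constant in the direction of the cone, has $\xi=0$ and vanishes at the origin. So it has the stated form. Consequently, the zeros of $u$ on the arc $r=R$ are simple for large $R$, and their mutual distances tend to infinity. They form a fixed number $l$ of curves with the stated properties. By (F2), $\int_{\{r=R\}}e\to l\sigma$, and this energy concentrates at $\theta_0$. Integrating in $R$ with the weight $w$ gives $l=k$.
\end{proof}

In particular $\cS_0=\{1,-1\}$. Let $\cS_k^\pm$ be the set of $u\in\cS_k$ such that $u(a,0)\to\pm1$ as $a\to\infty$. Then $\cS_k=\cS_k^+\cup\cS_k^-$ and $\cS_k^-=-\cS_k^+$.

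\begin{lemma}\label{lemsign}
The sets $\cS_k^\pm$ are open in $\cS_k$.
\end{lemma}

\begin{proof}
Suppose that $u_i\in\cS_k^-$ converges to $u\in\cS_k^+$. Then $u_i(R_i,0)=0$ for some $R_i\to\infty$. For all $s,t>0$, monotonicity gives
$$
k\ge\limsup_i\Theta(u_i,sR_i)\ge\liminf_i\Theta(u_i,sR_i)\ge\Theta(u,t).
$$
Letting $t\to\infty$, we see that Lemma \ref{lemblow} applies. It gives $|u_i(R_i,0)|\to1$, a contradiction.
\end{proof}

\section{The topological construction}\label{sectop}

Let $\mathcal C$ be the Banach space of continuous invariant functions with norm $\sup|u|/(1+|X|)$. On functions bounded by $1$, this norm induces locally uniform convergence. The set $\cX_k=\cS_0\cup\dots\cup\cS_k$ consists of the invariant solutions with $\Theta(u,R)\le k$ for all $R$. By elliptic estimates, it is a compact symmetric subset of $\mathcal C\setminus\{0\}$.

\begin{proposition}\label{propBU}
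Every odd continuous map $f:\cX_k\to\R^k$ has a zero.
\end{proposition}

We prove this in the next two subsections.

\subsection{Two preliminary lemmas}
The first lemma is a local form of Modica's estimate. Compare \cite[Section 3]{HT}.

\begin{lemma}\label{lemmodica}
If $|u|\le1$ solves \eqref{AC} near $\overline{B_\ell(X_0)}$ and $\ell\ge1$, then $\xi(X_0)\ge-Ce(X_0)/\ell$.
\end{lemma}

\begin{proof}
We may assume $|u|<1$. Write $u=v_\star(s)$ and $q=|\nabla s|^2-1$. Then $\xi=-W(u)q$ and $\Delta s=\sqrt2uq$. Where $q>0$, Bochner's formula and $|D^2s|^2\ge(\Delta s)^2/(N+1)$ give
$$
\tfrac12\Delta q-\sqrt2u\nabla s\cdot\nabla q=|D^2s|^2+(1-u^2)(1+q)q\ge\tfrac2{N+1}q^2 .
$$
Let $\chi=1-|X-X_0|^2/\ell^2$, and suppose that $\chi^2q$ has a positive maximum $M$ in the ball. At that point $\chi\nabla q=-2q\nabla\chi$ and $\chi^2\Delta q\le Cq/\ell^2$. Hence $M\lesssim\ell^{-2}+\ell^{-1}(1+M)^{1/2}$, so $M\lesssim1/\ell$.
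\end{proof}

\begin{lemma}\label{lemdata}
For every $R>0$ there is an odd continuous map $p\mapsto g_p$ from $\mathbb S^k$ to the invariant functions in $C^3(\partial B_R)$, such that $|g_p|\le1$ and
$$
\int_{\partial B_R}\Big(\frac12|\nabla g_p|^2+W(g_p)\Big)\le k\sigma\,\cH^{N-1}(C_{m,n}\cap\partial B_R)+1 .
$$
\end{lemma}

\begin{proof}
For $p\in\mathbb S^k$ let $q_p(t)=\sum_{j=0}^kp_jt^j$. Let $Z_p\subset\mathbb C$ be its set of roots, which has at most $k$ elements. Put
$$
\tilde g_p(\theta)=\sgn(q_p(\theta))\,v_\star\big(R\dist(\theta,Z_p)\big),
$$
with $\dist(\theta,\emptyset)=\infty$. This function is odd in $p$, jointly continuous in $(p,\theta)$ and Lipschitz in $\theta$. Its energy density on $\partial B_R$ is at most
$$
v_\star'(R\dist(\theta,Z_p))^2\le\sum_{t\in Z_p}v_\star'\big(R(\theta-\operatorname{Re}t)\big)^2 .
$$
Each term has integral at most $\sigma$ against $R\,d\theta$. Since $w$ is largest at $\theta_0$, the required bound holds for $\tilde g_p$, even without the term $1$.

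Now apply the heat semigroup of $\partial B_R$ for a short time independent of $p$. This preserves oddness, invariance and the bound $|g|\le1$, and it does not increase the Dirichlet energy. It changes the potential energy by less than $1$, because the family is compact in $C^0$.
\end{proof}

\subsection{Proof of Proposition \ref{propBU}}
By Tietze's theorem, followed by taking the odd part, $f$ extends to a bounded odd continuous map on $\mathcal C$. Let $Y$ be the space of invariant functions in $C^0(\overline{B_R})$. We regard $Y$ as a subspace of $\mathcal C$, extending functions constantly along rays.

For $u\in Y$ and $p\in\mathbb S^k$, let $v=F(u,p)$ solve
$$
-\Delta v+2v=3\bar u-\bar u^3\ \text{ in }B_R,\qquad v=g_p\ \text{ on }\partial B_R,
$$
where $\bar u$ is the truncation of $u$ to $[-1,1]$. The map $F$ is odd, continuous and compact, and $|F|\le1$ by the maximum principle. Define a map of $Y\times\R^{k+1}$ into itself by
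$$
(u,p)\mapsto\big(u-|p|F(u,p/|p|),\ (f(u),0)\big).
$$
It is an odd compact perturbation of the identity, and its range lies in a hyperplane. If it had no zero on the boundary of $\{\|u\|_\infty<2,\ |p|<1\}$, its degree would be odd by Borsuk's theorem \cite[\S8]{De}. Its range would then contain a neighbourhood of $0$, which is impossible. So there is a zero on the boundary. At this zero $\|u\|_\infty\le1$, hence $|p|=1$. We have found a solution $u_R$ of \eqref{AC} in $B_R$ with boundary value $g_p$, $|u_R|\le1$ and $f(u_R)=0$.

Fix $s\in(0,1)$. By Lemma \ref{lemmodica}, $\xi\ge-C_se/R$ in $B_{sR}$ for large $R$. Moreover $Ne+\xi\ge0$ in all of $B_R$. So \eqref{poh} and Lemma \ref{lemdata} give
$$
(N-C_s/R)\int_{B_{sR}}e\le Nk\sigma\,\cH^N(C_{m,n}\cap B_R)+R.
$$
Thus $\Theta(u_R,sR)\le s^{-N}k+o(1)$. By \eqref{mon}, $t^{C_s/R}\Theta(u_R,t)$ is nondecreasing for $t<sR$. Hence $\limsup_{R\to\infty}\Theta(u_R,t)\le s^{-N}k$ for each fixed $t$. Since $s$ is arbitrary, a subsequence of $u_R$ converges in $\mathcal C$ to some $u\in\cX_k$, and $f(u)=0$.\qed

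\subsection{Proof of Theorem \ref{thgap}}
For a compact symmetric set $Z\subset\mathcal C\setminus\{0\}$, the genus $\gen Z$ is the least $l\ge0$ for which there is an odd continuous map $Z\to\R^l\setminus\{0\}$. The genus is subadditive, and $Z$ has a closed neighbourhood of the same genus \cite[Chapter 7]{Ra}.

Let $f:\mathcal C\to\R^j$ be the evaluation at the given points, and put $Z_k=\cX_k\cap f^{-1}(0)$ and $Z_{-1}=\emptyset$. We claim that
$$
\gen Z_k\ge k+1-j.
$$
Otherwise $k\ge j$, and there is an odd continuous map $g:Z_k\to\R^{k-j}$ without zeros. After extending $g$ oddly, the map $(f,g)$ contradicts Proposition \ref{propBU}.

On the other hand, remove from $Z_k$ a small open symmetric neighbourhood of $Z_{k-1}$. What remains is a compact subset of $\cS_k$, which has genus at most $1$ by Lemma \ref{lemsign}. So $\gen Z_k\le\gen Z_{k-1}+1$. If $f$ has no zero in $\cS_k$, then $Z_k=Z_{k-1}$. Therefore $f$ has a zero in at least $k+1-j$ of the sets $\cS_0,\dots,\cS_k$, for every $k$. This proves (ii).

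The case $j=0$ shows that $\cS_k\neq\emptyset$ and that $\gen\cX_k=k+1$. Suppose that $k\ge1$ and $\dim\cS_k\le k-1$. Take an odd continuous map $\cX_{k-1}\to\mathbb S^{k-1}$. A continuous map into $\mathbb S^{k-1}$ extends from a closed subset of a separable metric space whenever the complement has dimension at most $k-1$ \cite[Chapter VI]{HW}. So our map extends to $\cX_{k-1}\cup\cS_k^+$, which is closed by Lemma \ref{lemsign}. Extending it oddly to $\cS_k^-$ gives $\gen\cX_k\le k$, a contradiction. This proves (i).\qed

\subsection{Doubling at every scale}

\begin{lemma}\label{lemmono}
If $u\in\cS_1^+$, then $u_a>0$ for $a>0$ and $u_b<0$ for $b>0$.
\end{lemma}

\begin{proof}
We use moving planes \cite{GNN}. By Proposition \ref{propends} and (F2), there are $a_0,b_0$ with the following two properties. If $b\ge b_0$ and $|u|\le3/4$, then $u_a>0$. If $b\le b_0$ and $a\ge a_0$, then $u\ge3/4$. Put $K=\{a\le a_0,\ b\le b_0\}$. Then, if $(a,b)\notin K$, $a'<a$ and $u(a',b)>u(a,b)$, these two values lie both in $[3/4,1]$ or both in $[-1,-3/4]$.

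For $t>0$, let $u^t$ be the reflection of $u$ in the hyperplane $x_1=t$. On $\{x_1>t\}$ the function $D_t=u-u^t$ solves $\Delta D_t=c_tD_t$ with $c_t$ bounded. The reflection decreases $|x|$, so $c_t\ge W''(3/4)>0$ on $\{D_t<0\}\setminus K$. Since $D_t$ is bounded, the maximum principle shows that $D_t\ge0$ in $\{x_1>t\}$ as soon as $D_t\ge0$ in $K\cap\{x_1>t\}$. This is the case for $t\ge a_0$.

Suppose that $D_t\ge0$ for some $t>0$. If $D_t\equiv0$, then $u$ is periodic in $x_1$. As $u\to1$ when $x_1\to\infty$, this would force $u\equiv1$. Hence $D_t>0$ in $\{x_1>t\}$, and $\partial_{x_1}u>0$ on $\{x_1=t\}$ by Hopf's lemma. Since $K$ is compact, $D_{t'}\ge0$ in $K\cap\{x_1>t'\}$ for $t'$ near $t$. The set of $t>0$ with $D_t\ge0$ is thus nonempty, open and closed. This proves that $u_a>0$. The proof for $u_b$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdouble}]
By Lemma \ref{lemmono}, $\lambda\mapsto u(z_\lambda)$ is strictly monotone for $u\in\cS_1$. So no element of $\cS_0$ or $\cS_1$ vanishes at both $z_\lambda$ and $z_{\lambda'}$. Theorem \ref{thgap}(ii) with $j=2$ allows at most two exceptional multiplicities. They must be $0$ and $1$.
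\end{proof}

\section{The flux along the foliation}\label{secflux}

From now on we assume \eqref{min}, and $\tau$ is the field of Proposition \ref{propgeom}. Constants do not depend on $A$ or $\Lambda$. This section is devoted to the following statement, where $P=\xi+u_\tau^2$.

\begin{proposition}\label{propP}
For every $\eta_1>0$ the following holds if $A$ is large enough, depending only on $m,n,\eta_1$. Let $\Lambda$ be a finite set satisfying \eqref{H1} and \eqref{H2}, and let $u\in\cX_k$ vanish at $z_\lambda$ for all $\lambda\in\Lambda$. Then
$$
u\in\cS_k,\qquad\Theta(u,R)\lesssim1+k(R)\ \text{ for all }R>0,\qquad P\le\eta_1\ \text{ in }\overline Q\setminus\{0\}.
$$
\end{proposition}

The idea is that the $k$ zeros send a flux of almost $k\sigma$ into $Q$, while at most $k\sigma$ reaches infinity. Any tilt of the layers relative to the leaves would increase the flux.

\subsection{Estimates in one dimension}

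\begin{lemma}\label{lem1D}
If $v\in C^1[0,\ell]$, $|v|\le1$ and $v(0)=0$, then $\int_0^\ell(\frac12v'^2+W(v))\ge\frac\sigma2-Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
Let $M=\max|v|$ and $\mu=W(M)\approx(1-M)^2$. The case $\mu=0$ is immediate. Otherwise we use $\frac12v'^2+W(v)\ge|v'|\sqrt{2(W(v)-\mu)}+\mu$. The integral is then at least
$$
\mu\ell+\int_0^M\Big(\sqrt{2W}-\frac{2\mu}{\sqrt{2W}}\Big)\ge\frac\sigma2+\mu\big(\ell-C\log(1/\mu)\big).
$$
The last term is negative only if $\mu<e^{-\ell/C}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lemquant}
Let $J$ be a compact interval of length at least $1$. Let $v\in C^{1,1}(J)$ satisfy $|v|<1$, $v'^2\le2W(v)$ and $|v''|\lesssim1-v^2$. Then
$$
\dist\Big(\int_J\big(\tfrac12v'^2+W(v)\big),\ \sigma\mathbb Z\Big)\lesssim\int_J\big(W(v)-\tfrac12v'^2\big)+\sum_{\partial J}W(v).
$$
\end{lemma}

\begin{proof}
The functions $\zeta=v'/\sqrt{2W(v)}\in[-1,1]$ and $\log W(v)$ have bounded derivatives. The two integrands are $W(v)(1+\zeta^2)$ and $W(v)(1-\zeta^2)$. Let $\{t_i\}$ be a maximal $1$-separated set of zeros of $\zeta$. Since $|\zeta|\le1/2$ within a distance $c$ of each $t_i$,
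$$
\sum_iW(v(t_i))\lesssim\int_JW(v)(1-\zeta^2).
$$
Let $\Phi(v)=\int_0^v\sqrt{2W}$, so that $\Phi(v)'=2W(v)\zeta$. Consider a component $J'$ of $J\setminus\{t_i\}$. The points of $J'$ at distance more than $1$ from all the $t_i$ form an interval, on which $\zeta$ has a constant sign $\epsilon$. There,
$$
|W(v)(1+\zeta^2)-\epsilon\Phi(v)'|\le W(v)(1-\zeta^2).
$$
On the rest of $J'$, the integral of the left-hand side is at most $C\sum_{\partial J'}W(v)$. Finally, $\Phi(v)$ is within $CW(v)$ of $\pm\sigma/2$, so its increment over $J'$ is within $C\sum_{\partial J'}W(v)$ of $\sigma\mathbb Z$. We conclude by summing over the components.
\end{proof}

\subsection{Decay of the discrepancy}
We use the planar case of Serre's inequality \cite[Section 2]{Se}. It states that every compactly supported $C^1$ field $S$ of nonnegative symmetric $2\times2$ matrices satisfies
\begin{equation}\label{serre}
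\int_{\R^2}\det S\le C\Big(\int_{\R^2}|\diver S|\Big)^2.
\end{equation}

\begin{lemma}\label{lemdisc}
Let $u$ be an invariant solution, $R\ge1$, $s>0$ and $M=1+\Theta(u,8R)$. Then
$$
\iint_{\{R<r<2R\}}\frac{\xi d}{r^2}\lesssim M^{4/3}R^{-1/3},\qquad\iint_{\{R<r<2R,\ d<s\}}\frac{ed}{r^2}\lesssim\frac{Ms}R.
$$
\end{lemma}

\begin{proof}
Let $z_0\in Q$ with $|z_0|\le2R$, let $t=d(z_0)/4$, and write $D_t$ for the disc of centre $z_0$ and radius $t$. We claim that
\begin{equation}\label{disc}
\iint_{D_t}e\lesssim Mt,\qquad\iint_{D_t}\xi\lesssim M^{4/3}t^{2/3}.
\end{equation}
This is clear for $t\le1$, so let $t\ge1$. Take a point $X_0$ over $z_0$. By (F1), $\int_{B_{8t}(X_0)}e\lesssim Mt^N$. Testing the identity
$$
1-u^2=4W(u)+|\nabla u|^2+\tfrac12\Delta(1-u^2)
$$
with a cutoff gives $\int_{B_{4t}(X_0)}(1-u^2)\lesssim Mt^N$. The orbit over each point of $D_{2t}$ meets $B_{4t}(X_0)$ in a set of $\cH^{N-1}$ measure at least $ct^{N-1}$. Since $e\le2W(u)$, it follows that
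$$
\iint_{D_{2t}}e\lesssim\iint_{D_{2t}}e^{1/2}\lesssim\iint_{D_{2t}}(1-u^2)\lesssim Mt.
$$
Let $\chi$ be a cutoff between $D_t$ and $D_{2t}$. By \eqref{divT}, $|\diver(\chi T)|\lesssim e/t$. Since $\det T=e\xi\ge\xi^2$, inequality \eqref{serre} gives $\iint_{D_t}\xi^2\lesssim M^2$. Then \eqref{disc} follows from $\xi\le e$ and
$$
\iint_{D_t}\xi\le\Big(\iint_{D_t}\xi^2\Big)^{1/3}\Big(\iint_{D_t}\xi^{1/2}\Big)^{2/3}.
$$

The part of the annulus where $t<d\le2t$ is covered by $O(R/t)$ such discs, of radii comparable to $t$. On them $d/r^2\approx t/R^2$. Summing over dyadic values of $t$ proves both estimates.
\end{proof}

\subsection{The flux identity and a bound for the density}
Let $\Lambda$ and $u$ be as in Proposition \ref{propP}, and let $k_u\le k$ be the multiplicity of $u$. Put
$$
L=\min_\Lambda|\lambda|\ge A,\qquad I(R)=\int_{-R}^Re(z_\lambda)\,d\lambda,\qquad G(t)=\iint_{\{\rho>t\}}\kappa u_\tau^2 .
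$$
On $\partial Q$ we have $u_\tau=0$. So there $T_{\tau\tau}=e$ is the one-dimensional energy density of $\lambda\mapsto u(z_\lambda)$.

Apply Lemma \ref{lem1D} on both sides of each $\lambda\in\Lambda$, stopping at $\pm R$ or halfway to the next point of $\Lambda$. By \eqref{H2}, for large $A$ the error due to a neighbouring point is at most $C(|\lambda|^{-2}+(k+1)^{-cA})$. Set
$$
\delta=k(k+1)^{-cA},\qquad\varpi(R)=\sum_{\lambda\in\Lambda}e^{-c||\lambda|-R|}.
$$
The points of $\Lambda$ are $1$-separated, so $\varpi\lesssim1$. Also $(k+1)\delta\to0$ as $A\to\infty$, uniformly in $k$. We obtain
\begin{align}
I(\infty)-I(R)&\ge\sigma(k-k(R))-C\big(\max\{R,L\}^{-1}+\delta+\varpi(R)\big),\label{ax1}\\
I(R)&\ge\sigma k(R)-C\big(L^{-1}+\delta+\varpi(R)\big).\label{ax2}
\end{align}

By \eqref{idtau} and \eqref{geod},
\begin{equation}\label{flux0}
\diver(T\tau)=\kappa u_\tau^2+\alpha_\nu\xi.
\end{equation}
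The last term is integrable on $Q$, by \eqref{geo1} and Lemma \ref{lemdisc}. By Proposition \ref{propends} and (F2), the flux of $T\tau$ through the arc $r=R$ tends to $\sigma k_u$. Hence, for every continuous $\varphi\ge0$ with integrable gradient which is constant for large $r$,
\begin{equation}\label{flux}
\int_{\partial Q}\varphi e+\iint\Big(T(\nabla\varphi,\tau)+\varphi\kappa u_\tau^2+\varphi\alpha_\nu\xi\Big)=\sigma k_u\,\varphi(\infty).
\end{equation}

\begin{lemma}\label{lemdens}
If $A$ is large, then $k_u=k$ and $\Theta(u,R)\lesssim1+k(R)$ for all $R>0$. Moreover $e\lesssim \exp(-cL)$ for $r\le L/8$, and
\begin{gather}
\iint_{\{r>R\}}\frac{\xi d}{r^2}\lesssim\max\{R,L\}^{-1/4}\quad\text{for }R\ge0,\label{xi}\\
G(0)\lesssim L^{-1/4}+\delta,\qquad I(\infty)\le\sigma k+CL^{-1/4}.\label{tot}
\end{gather}
\end{lemma}

\begin{proof}
Write $\Theta(R)=\Theta(u,R)$. Fix $\beta\in(0,1/4]$ with $\beta\le\inf\kappa d$. For $R\ge1$ take $\varphi=\min\{1,(r/R)^\beta\}$. In $\{r<R\}$, \eqref{geo1} gives
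$$
T(\nabla\varphi,\tau)\ge\beta\varphi\Big(\frac{T_{\tau\tau}d}{r^2}-\frac{|u_\tau u_\nu|}r\Big)\ge\frac{\beta\varphi}2\Big(\frac{T_{\tau\tau}d}{r^2}-\frac{u_\tau^2}d\Big).
$$
Since $e=T_{\tau\tau}+u_\tau^2$ and $w\le dr^{N-2}$, in this region
$$
T(\nabla\varphi,\tau)+\varphi\kappa u_\tau^2\ge\frac\beta2\,\frac{\varphi ed}{r^2}\ge\frac\beta2\,\frac{ew}{R^N}.
$$
Now \eqref{flux}, \eqref{ax1} and Lemma \ref{lemdisc} yield
\begin{equation}\label{dens}
\Theta(R)\lesssim k(R)+\max\{R,L\}^{-1}+\delta+\varpi(R)+\mathcal E(R),
\end{equation}
where
$$
\mathcal E(R)=R^{-\beta}+\sum_{t=1,2,4,\dots}\min\{1,(t/R)^\beta\}\,(1+\Theta(8t))^{4/3}\,t^{-1/3}.
$$
If $\Theta(t)\lesssim t^{\beta/2}$ for all $t\ge R$, then $1+\Theta(8t)\lesssim\max\{t,R\}^{\beta/2}$ for all $t$. In that case $\mathcal E(R)\lesssim R^{-\beta/3}$.

Let $R_0\ge1$ be the least number such that $\Theta(t)\le t^{\beta/2}$ for all $t\ge R_0$. It exists because $\Theta\le k$. If $R_0>1$, then \eqref{dens} and \eqref{H1} give
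$$
R_0^{\beta/2}=\Theta(R_0)\lesssim1+R_0^{1/A}.
$$
For $A\ge4/\beta$ this forces $R_0\lesssim1$. Thus $\mathcal E(R)\lesssim R^{-\beta/3}$ for all $R\ge1$, and \eqref{dens} gives $\Theta(R)\lesssim1+k(R)$. For $R<1$ this bound follows by monotonicity.

For $R=L/2$, \eqref{dens} reads $\Theta(L/2)\lesssim L^{-\beta/3}+\delta$. By (F3), $u$ has no zero in $B_{L/4}$ when $A$ is large. By (F2), $e\lesssim\exp(-cL)$ in $B_{L/8}$. This bound and Lemma \ref{lemdisc}, with $M\lesssim R^{1/A}$, prove \eqref{xi}.

Finally, $\varphi=1$ in \eqref{flux} gives $\sigma k_u=I(\infty)+G(0)+O(L^{-1/4})$. By \eqref{ax1} with $R=0$, we have $I(\infty)\ge\sigma k-C(L^{-1}+\delta)$. As $k_u\le k$ is an integer, $k_u=k$ and \eqref{tot} holds.
\end{proof}

Combining \eqref{tot} with \eqref{ax1} and \eqref{ax2}, we find that $I(R)\lesssim1+k(R)$. We also find that the quantity
$$
\mathsf x(R)=I(\infty)-I(R)-\sigma(k-k(R))
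$$
satisfies
\begin{equation}\label{x}
-C\big(R^{-1}+\delta+\varpi(R)\big)\le\mathsf x(R)\le C\big(L^{-1/4}+\delta+\varpi(R)\big).
\end{equation}

\subsection{Decay of the tilt}
Since the number of layers may grow with $r$, the smallness of $G(0)$ is not enough. We need a rate.

\begin{lemma}\label{lemdecay}
There is $\gamma=\gamma(m,n)\in(0,\frac1{4N}]$ such that, if $A$ is large, $G(t)\lesssim t^{-\gamma}+\delta$ for all $t>0$.
\end{lemma}

\begin{proof}
By \eqref{tot} we may assume that $t$ is larger than a fixed constant. Put
$$
R=t^{1/N},\qquad\epsilon=\frac1{8N},\qquad S=R^{1+\epsilon}.
$$
For $t'\in[t,2t]$ and $S'\in[S,2S]$, let
$$
U=\{\rho>t'\}\cup\{r>S'\},\qquad\cA=\{\rho=t',\ r\le S'\}.
$$
The level curves of $\rho$ are tangent to $\nu$, and $r$ increases along them on either side of the ray $\theta=\theta_0$. So $\cA$ is a $C^{1,1}$ arc of length at least $1$, with curvature $|\alpha_\nu|\lesssim1$ and with both endpoints on $r=S'$. Note that $r\gtrsim R$ in $U$.

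Integrate \eqref{flux0} over $U$ and use \eqref{xi}. With
$$
\mathsf y=\mathsf x(S')+\iint_U\kappa u_\tau^2,\qquad B_1=\int_{\{r=S',\ \rho<t'\}}|T(\tau,e_r)|,
$$
we obtain
$$
\sigma k(S')=\mathsf y+\int_\cA T_{\tau\tau}+O(B_1+R^{-1/4}).
$$
Let $v$ be the restriction of $u$ to $\cA$, parametrised by arc length. By (F1) and (F2), Lemma \ref{lemquant} applies to $v$. Moreover
$$
T_{\tau\tau}=\tfrac12v'^2+W(v)-\tfrac12u_\tau^2,\qquad W(v)-\tfrac12v'^2\le P.
$$
Hence
\begin{equation}\label{y}
\dist(\mathsf y,\sigma\mathbb Z)\lesssim B_1+B_2+B_3+R^{-1/4},\qquad B_2=\int_\cA P,\quad B_3=\sum_{\partial\cA}e .
\end{equation}

We now estimate the averages $\langle\cdot\rangle$ of these errors over $(t',S')$. We use repeatedly that $1+\Theta(u,8S)\lesssim S^{1/A}$ and that $A$ is large.

By \eqref{geo1}, $|T(\tau,e_r)|\lesssim ed/r+|u_\tau u_\nu|$. By \eqref{geo2}, $d\le CR$ where $\rho<2t$. Lemma \ref{lemdisc} gives
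$$
Y:=\iint_{\{S<r<2S,\ d<CR\}}\frac{ed}{r^2}\lesssim S^{1/A}R^{-\epsilon}\le R^{-\epsilon/2}.
$$
So, by the Cauchy-Schwarz inequality, $\langle B_1\rangle\lesssim Y+(G(0)Y)^{1/2}\lesssim R^{-\epsilon/4}$.

On $\Omega=\{t<\rho<2t,\ r<2S\}$, \eqref{geo2} gives $|\nabla\rho|/t\approx1/d$ and $d^2/r^2\gtrsim\rho/r^N\gtrsim R^{-1/8}$. Thus $1/d\lesssim R^{1/8}d/r^2$ there. The coarea formula, \eqref{xi} and Lemma \ref{lemdisc} give
\begin{gather*}
\langle B_2\rangle\lesssim\iint_\Omega\frac{u_\tau^2+\xi}d\lesssim G(t)-G(2t)+R^{-1/8},\\
\langle B_3\rangle\lesssim\frac1S\iint_{\Omega\cap\{r>S\}}\frac ed\lesssim S^{1/A-1}R^{1/8}\lesssim R^{-1/2}.
\end{gather*}
Also $\langle\varpi(S')\rangle\lesssim(1+k(4S))/S\lesssim R^{-1/2}$.

We can therefore choose $(t',S')$ so that
$$
B_1+B_2+B_3+\varpi(S')\lesssim Z:=G(t)-G(2t)+R^{-\epsilon/4}+\delta .
$$
By \eqref{y}, $\dist(\mathsf y,\sigma\mathbb Z)\lesssim Z$. By \eqref{tot} and \eqref{x}, $\mathsf y\le\sigma/2+CZ$ for large $A$. Together these imply $\mathsf y\le CZ$. Since $\mathsf x(S')\ge-CZ$ by \eqref{x}, we conclude that
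$$
G(2t)\le\mathsf y-\mathsf x(S')\le CZ.
$$
This means that $G(2t)\le\frac C{C+1}G(t)+t^{-\epsilon/(4N)}+\delta$, and the lemma follows by iteration.
\end{proof}

\subsection{Proof of Proposition \ref{propP} completed}
It remains to bound $P$. For $r\le L/8$ we have $P\le e\lesssim\exp(-cL)$. So let $p\in(0,1)$, and let $z_0\in Q$ satisfy $r_0=|z_0|\ge L/10$ and $d(z_0)\ge p$. Put $\rho_0=\rho(z_0)$ and
$$
V=\{\rho_0/4<\rho<4\rho_0,\ r<4r_0\},\qquad K=1+k(32r_0),\qquad\mu=\iint_V\Big(\frac{u_\tau^2}d+\frac{\xi d}{r^2}\Big).
$$
Since $r\gtrsim\rho_0^{1/N}$ in $V$, Lemmas \ref{lemdens} and \ref{lemdecay} give $\mu\lesssim\min\{1,\rho_0^{-\gamma}+\delta\}$.

We first bound the flux through $V$. Use \eqref{flux} with $\varphi=\chi_1(\rho)\chi_2(r)$. Here $\chi_1$ decreases from $1$ to $0$ on $[\rho_0/4,4\rho_0]$, linearly in $\log\rho$, and $\chi_2$ decreases linearly from $1$ to $0$ on $[4r_0,8r_0]$. In $V$ we have $-T(\nabla\varphi,\tau)\approx T_{\tau\tau}/d$. Therefore, by Lemmas \ref{lemdisc} and \ref{lemdens},
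\begin{equation}\label{locflux}
\iint_V\frac{T_{\tau\tau}}d\lesssim I(8r_0)+G(0)+\iint\frac{\xi d}{r^2}+\iint_{\{4r_0<r<8r_0\}}\frac{ed}{r^2}\lesssim K.
\end{equation}

Next we use \eqref{idnu}, which now reads $\diver(T\nu)=\kappa u_\tau u_\nu-\alpha_\tau\xi$. Let $\phi$ be a product of cutoffs in $\rho/\rho_0$ and $r/r_0$, supported in $V$ and equal to $1$ on $\{\rho_0/2\le\rho\le2\rho_0,\ r\le2r_0\}$. Since $\rho_\nu=0$, we have $|\phi_\tau|\lesssim1/d$ and $|\phi_\nu|\lesssim1/r$. Let $\ell$ be the leaf through $z_0$, and integrate $\diver(\phi T\nu)$ over one side of $\ell$. We get
$$
\int_\ell\phi P\lesssim\iint_V\Big(\frac{|u_\tau u_\nu|}d+\frac{u_\tau^2}d+\frac\xi r\Big)\lesssim(K\mu)^{1/2}.
$$
The last step uses the Cauchy-Schwarz inequality, $\xi+u_\nu^2=T_{\tau\tau}$ and \eqref{locflux}.

Since $|\nabla\log\rho|\approx1/d$, we have $\phi=1$ on an arc of $\ell$ of length $cp$ around $z_0$. The function $P$ is uniformly Lipschitz on $\{r\ge1\}$. Hence
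$$
P(z_0)\lesssim p+p^{-1}(K\mu)^{1/2}.
$$
Now $K\lesssim\min\{k+1,r_0^{1/A}\}$ by \eqref{H1}, and $\rho_0\gtrsim r_0p^{N-1}$ by \eqref{geo2}. So
$$
K\mu\lesssim p^{-N\gamma}r_0^{1/A-\gamma}+(k+1)\delta .
$$
For fixed $p$, this tends to $0$ as $A\to\infty$, uniformly in $\Lambda$ and $z_0$, because $r_0\ge A/10$. Every point of $\overline Q$ with $r\ge L/8$ lies within $2p$ of such a point $z_0$. Choosing first $p$ small and then $A$ large gives $P\le\eta_1$.\qed

\section{The nodal set and the energy on a ball}\label{secnodal}

We now prove Theorem \ref{thmain}. The number $\eta_1$ will be chosen small in terms of $m,n,\eta$, and then $A$ large.

\subsection{The components of the nodal set}
Suppose first that $k$ is finite. Proposition \ref{propBU}, applied to $f(u)=(u(z_\lambda))_{\lambda\in\Lambda}$, gives $u\in\cX_k$ vanishing at every $z_\lambda$. Proposition \ref{propP} applies to it. There are no zeros near the origin, by Lemma \ref{lemdens}. On the nodal set,
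$$
u_\tau^2\le\eta_1,\qquad u_\nu^2=\tfrac12-2\xi-u_\tau^2\ge\tfrac12-2\eta_1 .
$$
This proves (i). The nodal set in $\overline Q$ is a closed set formed by disjoint smooth curves. Parametrised by arc length, they satisfy
\begin{equation}\label{ode}
z'=\tau(z)+O(\eta_1^{1/2}).
\end{equation}
Since $\alpha\in[0,\pi/2]$, the function $a+b$ increases along them at a rate of at least $1/2$. Near $\partial Q$ they move inwards. Hence each curve starts at one point of $\partial Q$ and goes to infinity. As $u\in\cS_k$, Proposition \ref{propends} shows that there are exactly $k$ curves. They are therefore the curves starting at the points $z_\lambda$, $\lambda\in\Lambda$.

If $k=\infty$, the finite sets $\Lambda\cap[-j,j]$ satisfy \eqref{H1} and \eqref{H2}. Let $u$ be a subsequential $C^2_{loc}$ limit of the corresponding solutions. The bounds $P\le\eta_1$ and $\Theta(u,R)\lesssim1+k(R)$ pass to the limit, and so does the absence of zeros near the origin. Thus (i) and \eqref{ode} still hold, and every nodal curve starts on $\partial Q$. The zeros of $u$ on $\partial Q$ are simple, so they are limits of zeros of the approximating solutions. Hence they are exactly the points $z_\lambda$, $\lambda\in\Lambda$.

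In both cases, the curve starting at $z_\lambda$ generates a connected hypersurface $\Gamma_\lambda\supset O_\lambda$, and these are all the components of $\{u=0\}$.

\subsection{The components are normal graphs}
Let $|\lambda'-\lambda|\le|\lambda|/A$. Since $\tau$ is homogeneous of degree zero, we may rescale \eqref{ode} so that $|\lambda'|=1$. Fix a small $\eta_2>0$. The leaf through $z_{\lambda'}$ enters the sector $|\theta-\theta_0|<\eta_2/2$ after a length $s_1=s_1(m,n,\eta_2)$. The field $\tau$ is Lipschitz away from the origin. By Gronwall's inequality, the nodal curve is as close as we wish to this leaf in $C^1[0,2s_1]$, provided $\eta_1$ and $1/A$ are small. Both curves meet $\partial Q$ orthogonally.

On the two rays $|\theta-\theta_0|=\eta_2$, the field $\tau$ points strictly into the sector between them. So, for small $\eta_1$, both curves stay in this sector after the length $s_1$. There they are graphs over the ray $\theta=\theta_0$, of height $O(\eta_2r)$ and slope $O(\eta_2)$. The leaf has curvature $|\alpha_\tau|\lesssim1/r$. It follows that the whole nodal curve is a normal graph over the leaf, with $|{\tt h}|\lesssim\eta_2r$ and $|{\tt h}'|\lesssim\eta_2$. Taking $\eta_2$ small in terms of $\eta$ proves (ii).

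\subsection{Estimate of the energy}
The upper bound in (iii), and the fact that $u\in\cS_k$ for finite $k$, are contained in Proposition \ref{propP}.

For the lower bound, use the previous subsection with a value of $\eta_2$ depending only on $m,n$. It shows that every nodal curve with $|\lambda|\le cR$ crosses the annulus $R/2<r<3R/4$ inside a fixed sector around $\theta_0$, where $w\gtrsim R^{N-1}$. On the nodal set $|\nabla u|\ge1/2$, and $|D^2u|\lesssim1$ everywhere. So the curves have disjoint tubular neighbourhoods of a fixed width, on which $e\ge1/8$. Each of these $k(cR)$ curves therefore contributes at least $cR^N$ to $\int_{B_R}e$. This completes the proof of Theorem \ref{thmain}.\qed

\begin{thebibliography}{99}

\bibitem{ADW} O. Agudelo, M. del Pino, J. Wei. Solutions with multiple catenoidal ends to the Allen-Cahn equation in $\R^3$. J. Math. Pures Appl. 103 (2015), 142--218.

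\bibitem{AKR} O. Agudelo, M. Kowalczyk, M. Rizzi. Doubling construction for $O(m)\times O(n)$ invariant solutions to the Allen-Cahn equation. Nonlinear Anal. 216 (2022), 112705; arXiv:1911.10881.

\bibitem{AR} O. Agudelo, M. Rizzi. $k$-ended $O(m)\times O(n)$ invariant solutions to the Allen-Cahn equation with infinite Morse index. J. Funct. Anal. 283 (2022), 109561.

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg. Monotonicity for elliptic equations in unbounded Lipschitz domains. Comm. Pure Appl. Math. 50 (1997), 1089--1111.

\bibitem{BDG} E. Bombieri, E. De Giorgi, E. Giusti. Minimal cones and the Bernstein problem. Invent. Math. 7 (1969), 243--268.

\bibitem{CT} X. Cabr\'e, J. Terra. Saddle-shaped solutions of bistable diffusion equations in all of $\R^{2m}$. J. Eur. Math. Soc. 11 (2009), 819--843.

\bibitem{D} A. Davini. On calibrations for Lawson's cones. Rend. Sem. Mat. Univ. Padova 111 (2004), 55--70.

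\bibitem{De} K. Deimling. Nonlinear Functional Analysis. Springer, 1985.

\bibitem{DKPW} M. del Pino, M. Kowalczyk, F. Pacard, J. Wei. Multiple-end solutions to the Allen-Cahn equation in $\R^2$. J. Funct. Anal. 258 (2010), 458--503.

\bibitem{DKW} M. del Pino, M. Kowalczyk, J. Wei. On De Giorgi's conjecture in dimension $N\ge9$. Ann. of Math. 174 (2011), 1485--1569.

\bibitem{DKWY} M. del Pino, M. Kowalczyk, J. Wei, J. Yang. Interface foliation near minimal submanifolds in Riemannian manifolds with positive Ricci curvature. Geom. Funct. Anal. 20 (2010), 918--957.

\bibitem{GG} P. Gaspar, M. Guaraco. The Allen-Cahn equation on closed manifolds. Calc. Var. Partial Differential Equations 57 (2018), 101.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg. Symmetry and related properties via the maximum principle. Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{Gui} C. Gui. Hamiltonian identities for elliptic partial differential equations. J. Funct. Anal. 254 (2008), 904--933.

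\bibitem{GJ} C. Gui, J. Jin, Y. Liu, K. Wang, J. Wei, M. Zhao. Finite Morse index solutions of the Allen-Cahn equation II: Blowdown multiplicity. arXiv:2612.28762.

\bibitem{GLW} C. Gui, Y. Liu, J. Wei. Two-end solutions to the Allen-Cahn equation in $\R^3$. Adv. Math. 320 (2017), 926--992.

\bibitem{Gu} L. Guth. Minimax problems related to cup powers and Steenrod squares. Geom. Funct. Anal. 18 (2009), 1917--1987.

\bibitem{HS} R. Hardt, L. Simon. Area minimizing hypersurfaces with isolated singularities. J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem{HW} W. Hurewicz, H. Wallman. Dimension Theory. Princeton University Press, 1941.

\bibitem{HT} J. Hutchinson, Y. Tonegawa. Convergence of phase interfaces in the van der Waals-Cahn-Hilliard theory. Calc. Var. Partial Differential Equations 10 (2000), 49--84.

\bibitem{KLP} M. Kowalczyk, Y. Liu, F. Pacard. The space of 4-ended solutions to the Allen-Cahn equation in the plane. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 761--781.

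\bibitem{La} H. B. Lawson. The equivariant Plateau problem and interior regularity. Trans. Amer. Math. Soc. 173 (1972), 231--249.

\bibitem{LS} S. Lee, L. Sarnataro. A uniqueness theorem for Allen-Cahn global minimizers asymptotic to the Simons cone. arXiv:2611.13435.

\bibitem{LWW} Y. Liu, K. Wang, J. Wei. Global minimizers of the Allen-Cahn equation in dimension $n\ge8$. J. Math. Pures Appl. 108 (2017), 818--840.

\bibitem{Mo} L. Modica. A gradient bound and a Liouville theorem for nonlinear Poisson equations. Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{PW} F. Pacard, J. Wei. Stable solutions of the Allen-Cahn equation in dimension 8 and minimal cones. J. Funct. Anal. 264 (2013), 1131--1167.

\bibitem{Ra} P. Rabinowitz. Minimax Methods in Critical Point Theory with Applications to Differential Equations. CBMS 65, Amer. Math. Soc., 1986.

\bibitem{Se} D. Serre. Divergence-free positive symmetric tensors and fluid dynamics. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

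\bibitem{Sim} P. Simoes. A class of minimal cones in $\R^n$, $n\ge8$, that minimize area. Ph.D. thesis, University of California, Berkeley, 1973.

\bibitem{Si} L. Simon. Lectures on Geometric Measure Theory. Australian National University, 1983.

\end{thebibliography}
\end{document}
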